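\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand\bR{\mathbb R}
\newcommand\bE{\mathbb E}
\newcommand\cA{\mathcal A}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\eps{\varepsilon}
\renewcommand\Re{\operatorname{Re}}

\begin{document}

\title[Parabolic Littlewood--Paley inequality]{Parabolic Littlewood--Paley inequality for arbitrary functions of the Laplacian and the growth of its constant with the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the parabolic Littlewood--Paley inequality for $\phi(-\Delta)$ on $\bR^d$, where $\phi$ is any nonnegative Borel function. We compute the exact exponential rate at which the best constant grows with $d$. In particular, the inequality holds on the time half-line for all $p\ge2$ with dimension-free constants if and only if $\phi$ extends holomorphically to the right half-plane with nonnegative real part. In each fixed dimension $d\ge2$ we also characterize the functions $\phi$ for which it holds for all $p\ge 2$.
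\end{abstract}

\maketitle

\section{Introduction}

Let $A=-\Delta$ on $\bR^d$, and write $m(A)$ for the Fourier multiplier with symbol $m(|\xi|^2)$. Throughout, $\phi:(0,\infty)\to[0,\infty)$ is a Borel function which is not zero a.e., $0<T\le\infty$, and $H\neq\{0\}$ is a complex Hilbert space. Put
$$
\cG f(t,x)=\Big[\int_0^t|\phi(A)^{1/2}e^{-(t-s)\phi(A)}f(s,\cdot)(x)|_H^2\,ds\Big]^{1/2},
$$
and let $K_d=K_d(\phi,p,T)\le\infty$ be the least constant in the parabolic Littlewood--Paley inequality
\begin{equation}\label{LP}
\|\cG f\|_{L_p((0,T)\times\bR^d)}\le K_d\|f\|_{L_p((0,T)\times\bR^d;H)},\qquad f\in L_2\cap L_p.
\end{equation}
For $p=2$, Plancherel's theorem gives $K_d\le2^{-1/2}$. I.~Kim, K.-H.~Kim and P.~Kim \cite[Theorem 1.1]{KKK} proved \eqref{LP} for $2\le p<\infty$ and $T<\infty$ when $\phi$ is a Bernstein function with scaling conditions at zero and at infinity. Their bound depends on $d,p,T$ and the scaling constants. We drop all assumptions on $\phi$, and ask when $K_d$ is finite and how large it is.

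Let $\Sigma_\theta=\{\lambda\ne0:|\arg\lambda|<\theta\}$. With the convention $1/\infty=0$, consider the condition

\smallskip\noindent
{\bf (S$_\theta$)}: $\sqrt\phi$ agrees a.e.\ with a holomorphic function on $\Sigma_\theta$, whose square (again called $\phi$) satisfies $\Re\phi\ge|\phi|/B-B/T$ on $\Sigma_\theta$ for some $B>0$.
\smallskip

\noindent
Let $\theta_\phi$ be the supremum of the $\theta<\pi/2$ for which (S$_\theta$) holds, and $\theta_\phi=0$ if there is none. For $2<p<\infty$ let $\theta_p=\arcsin(1-2/p)$. If $0<\theta<\theta_p$, define $\psi\in(\theta,\pi/2)$ by $\sin\psi=\sin\theta/\sin\theta_p$ and set
\begin{equation}\label{cp}
c_p(\theta)=\bigg(\frac{\cos\frac{\psi-\theta}2}{\sin\frac{\psi+\theta}2}\bigg)^{\frac1{2p'}}
\bigg(\frac{\sin\frac{\psi-\theta}2}{\cos\frac{\psi+\theta}2}\bigg)^{\frac1{2p}}.
\end{equation}
Set $c_p(0)=\infty$ and $c_p=1$ on $[\theta_p,\pi/2]$. Then $c_p:[0,\pi/2]\to[1,\infty]$ is continuous, and $c_p>1$ on $[0,\theta_p)$ (see Lemma \ref{heat}). Our main result is the following.

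\begin{thm}\label{main}
Let $2<p<\infty$ and $0<T\le\infty$.

(i) For every $\phi$,
$$
\limsup_{d\to\infty}K_d^{1/d}=c_p(\theta_\phi).
$$

(ii) If {\rm(S$_\theta$)} holds for some $\theta>\theta_p$, then $K_d\le N(p,\theta,B)$ for all $d\geq1$.

(iii) If $\sup_dK_d<\infty$, then {\rm(S$_{\theta_p}$)} holds. Conversely, {\rm(S$_{\theta_p}$)} implies $K_d\le N(p,B)\,d^{2/3}\log(2d)$.

(iv) There is $\phi$ which satisfies {\rm(S$_{\theta_p}$)} and has $\sup_dK_d=\infty$.
\end{thm}

Call $\phi$ \emph{positive real} if it agrees a.e.\ with a holomorphic function on $\Sigma_{\pi/2}$ with $\Re\phi\ge0$. Then $\arg\phi$ is harmonic, bounded by $\pi/2$, and zero on $(0,\infty)$, so $|\arg\phi(\lambda)|\le|\arg\lambda|$ by the maximum principle. Thus (S$_\theta$) holds for all $\theta<\pi/2$ with $B=1/\cos\theta$. Bernstein functions are positive real, so (ii) contains the theorem of \cite{KKK}.

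Next we fix the dimension. Take a real $\eta\in C_0^\infty((1/4,4))$ with $\eta=1$ on $[1/2,2]$, and put
$$
\Phi(\rho)=T^{-1/2}+\phi(\rho^2)^{1/2},\qquad \Phi_s(\rho)=\eta(\rho)\frac{\Phi(s\rho)}{\Phi(s)},\qquad \beta=(d-1)\Big(\frac12-\frac1p\Big).
$$

\noindent
{\bf (H$_p$)}: After a change on a null set, $\Phi$ is continuous and positive, and
$$
\sup_{s>0}\big\|(1+|t|)^\beta\,\widehat{\Phi_s}(t)\big\|_{L_{p'}(\bR)}<\infty.
$$
We shall use the local smoothing estimate
\begin{equation}\label{LS}
\|e^{it\sqrt A}\eta(\sqrt A)g\|_{L_p((-R,R)\times\bR^d)}\le N_\eps R^{\beta+\eps}\|g\|_p,\qquad R\ge1,\ \eps>0.
\end{equation}
It holds for $p\ge2(d+1)/(d-1)$ by \cite{BD}, and in the full range $p\ge2d/(d-1)$ for $d=2$ by \cite{GWZ} and for $d=3$ by \cite{O}. See \cite{GHLW,W} for further results and for an account of OpenAI's proof of the local smoothing conjecture.

\begin{thm}\label{fixed}
Let $d\ge2$, $2d/(d-1)<p<\infty$ and $0<T\le\infty$.

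(i) If $K_d(\phi,p,T)<\infty$, then {\rm(H$_p$)} holds.

(ii) If {\rm(H$_p$)} and \eqref{LS} hold, then $K_d(\phi,q,T)<\infty$ for all $2\le q<p$.

(iii) If $d\ge4$ and $p>2(d-1)/(d-3)$, then {\rm(H$_p$)} is equivalent to $K_d(\phi,p,T)<\infty$.
\end{thm}

In particular, the two theorems identify exactly the functions for which the conclusion of \cite{KKK} holds, with or without uniformity in $d$.

\begin{corollary}\label{cor}
(i) Let $T=\infty$. Then $\sup_dK_d<\infty$ for all $p\in[2,\infty)$ if and only if $\phi$ is positive real. In this case the bound depends only on $p$.

(ii) Let $d\ge2$. Then $K_d<\infty$ for all $p\in[2,\infty)$ if and only if $\Phi$ is continuous and positive (up to a null set) and
$$
\sup_{s>0}\int_\bR|\widehat{\Phi_s}(t)|(1+|t|)^\gamma\,dt<\infty\quad\text{for all }\gamma<\frac{d-1}2.
$$
\end{corollary}

Some examples show the scope of these results.
\begin{itemize}
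\item[(1)] The functions $\lambda^{-1}$, $\lambda+\lambda^{-1}$, $\lambda/(1+\lambda^2)$ and $\tanh\lambda$ are positive real, but are not Bernstein functions.
\item[(2)] For $\phi(\lambda)=\lambda^\gamma$, $\gamma>1$, we have $\theta_\phi=\pi/(2\gamma)$, and (S$_{\theta_\phi}$) fails. So $K_d$ is bounded in $d$ exactly when $1-2/p<\sin\frac\pi{2\gamma}$. For $\Delta^2$ this means $p<4+2\sqrt2$.
\item[(3)] If $\phi$ is not a.e.\ equal to a real analytic function, then $\limsup K_d^{1/d}=\infty$ for every $p>2$.
\item[(4)] For the Swift--Hohenberg symbol $\phi(\lambda)=(1-\lambda)^2$ and $T<\infty$, $\widehat{\Phi_s}$ decays like $|t|^{-2}$ for $s$ near $1$. So \eqref{LP} holds for all $p\ge2$ if $d=2,3$, and exactly for $2\le p<2d/(d-3)$ if $d\ge4$.
\end{itemize}

Two matters are not settled here. When (S$_{\theta_p}$) holds and $\theta_\phi=\theta_p$, Theorem \ref{main} does not decide whether $K_d$ is bounded, and part (iv) shows that (S$_{\theta_p}$) alone cannot decide it. Theorem \ref{fixed} does not treat $d=1$, gives no necessary condition for $p\le2d/(d-1)$, and reaches the endpoint $q=p$ only in the range (iii).

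For $\phi(\lambda)=\lambda$, inequality \eqref{LP} goes back to Krylov \cite{Kr}. Smooth time-dependent symbols of arbitrary order were treated in \cite{KKL}. Van Neerven, Veraar and Weis \cite{NVW} derived \eqref{LP} from a bounded $H^\infty$-calculus, and \cite{NT} characterizes such estimates, in an abstract setting, by a time-independent square function bound. For the dependence on $p$ of time-independent bounds see \cite{LLL}. Combined with the calculus of Carbonaro and Dragi\v cevi\'c \cite{CD}, the result of \cite{NVW} already removes the scaling conditions from \cite{KKK}. Theorem \ref{main}(ii) is essentially this combination, and we claim no novelty for it.

To our knowledge the other parts of Theorem \ref{main}, and the characterizations in Theorem \ref{fixed} and Corollary \ref{cor}, are new. The closest precedents for Theorem \ref{main} concern multipliers of the Ornstein--Uhlenbeck operator, for which the sector $\Sigma_{\theta_p}$ is also critical \cite{GMMST,HMM}. Condition (H$_p$) is modelled on the radial multiplier conditions of \cite{GS,HNS}, and Theorem \ref{fixed}(iii) rests on \cite{HNS}.

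The interest of \eqref{LP} is that $K_d$ is, up to a factor depending on $p$, the maximal $L_p$-regularity constant of the equation $du=-\phi(A)u\,dt+g^k\,dw^k_t$.

Our method for Theorem \ref{main} is to compare radial multipliers with the heat semigroup at a complex time, whose norm is $c_p(\theta)^d$. For the upper bound, different scales have to be combined without an exponential loss in $d$. We do this with a martingale inequality in place of Calder\'on--Zygmund theory. For the lower bound we test a multiplier on the extremal Gaussians. Dimension $d$ then controls its Mellin transform at frequencies proportional to $d$, and all dimensions together force a holomorphic extension.

Section \ref{s2} reduces \eqref{LP} to multiplier estimates. Sections \ref{s3} and \ref{s4} treat the heat semigroup and radial multipliers in high dimensions. The theorems are proved in Sections \ref{s5} and \ref{s6}, and Section \ref{s7} contains the application to stochastic equations.

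As for notation, $p'=p/(p-1)$, and $p>2$ from now on. Constants $N$ may change from line to line; in Sections \ref{s2}--\ref{s5} they never depend on $d$. We write $P_t=e^{t\Delta}$, and $\|m\|_{p,d}$ for the norm of $m(A)$ on $L_p(\bR^d)$. This norm dominates $\|m\|_\infty$. It is unchanged by dilating or conjugating $m$, by replacing $p$ with $p'$, and by passing to $H$-valued functions. Finally, $H^\infty(\Sigma_\theta)$ is the space of bounded holomorphic functions on $\Sigma_\theta$.

\section{Reduction to multipliers}\label{s2}

\begin{lemma}\label{nec}
Let $S\le T$ be finite and $h\in L_2(0,S/2)$. Put $\tilde h(w)=\int_0^{S/2}h(r)e^{-rw}dr$ and $m_h=\sqrt\phi\,\tilde h(\phi)$. Then $\|m_h\|_{p,d}\le2K_d\|h\|_2$.
\end{lemma}

\begin{proof}
Apply \eqref{LP} to $f(t,x)=1_{(0,S)}(t)g(x)e$, where $|e|_H=1$, and keep only the times $t\in(S/2,S)$. This gives
$$
\Big\|\Big(\int_0^{S/2}|\phi(A)^{1/2}e^{-r\phi(A)}g|^2dr\Big)^{1/2}\Big\|_p\le2^{1/p}K_d\|g\|_p.
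$$
Now use the Cauchy--Schwarz inequality in $r$.
\end{proof}

Let $\Psi_0(v)=ve^{-v^2}$ and $\Psi_1(v)=v\Psi_0'(v)$. By a \emph{test sum} we mean a finite sum
$$
\sum_k\pm\Psi_i\big(\sqrt{r_k}\sqrt\phi\,\big),\qquad i\in\{0,1\},\quad r_k=\rho2^k\le2T,\quad\rho\in[1,2],
$$
over distinct integers $k$. The next lemma is a version of the argument of \cite{NVW}.

\begin{lemma}\label{suf}
If $\|m\|_{p,d}\le M$ for all test sums $m$, then $K_d\le N(p)M$.
\end{lemma}

\begin{proof}
Extend $f$ by zero outside $(0,T)$. Let $Q^i_r$ be the operator $\Psi_i(\sqrt{r\phi})(A)$, so that $2r\partial_rQ^0_r=Q^1_r$. For $2^k<T$ put
$$
b_k(s,x)=\sum_{i=0}^1\int_{2^k}^{2^{k+1}}|Q^i_rf(s,\cdot)(x)|_H^2\frac{dr}r.
$$
By the Sobolev inequality in $r$, $|Q^0_rf(s,\cdot)(x)|_H^2\le Nb_k(s,x)$ for $2^k\le r\le2^{k+1}$. Hence
$$
\cG f(t,x)^2=\int_0^t|Q_r^0f(t-r,\cdot)(x)|_H^2\frac{dr}r\le N\sum_k2^{-k}\int_0^{2^{k+1}}b_k(t-r,x)\,dr.
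$$
Pair this with a function in $L_{(p/2)'}$ and use the Hardy--Littlewood theorem in $t$. We get $\|\cG f\|_p^2\le N\|\sum_kb_k\|_{p/2}$. For fixed $s$ and $\rho$, averaging over the signs in the test sums gives
$$
\Big\|\sum_k|Q^i_{\rho2^k}f(s,\cdot)|_H^2\Big\|_{p/2}\le M^2\|f(s,\cdot)\|_p^2.
$$
Integrate in $\rho$ by Minkowski's inequality, and then in $s$.
\end{proof}

\section{Bounds for the heat semigroup at complex times}\label{s3}

For $\Re a>0$ let $g_a(x)=(4\pi a)^{-d/2}e^{-|x|^2/(4a)}$. Then $e^{z\Delta}g_a=g_{a+z}$, and
\begin{equation}\label{gauss}
\int g_ag_b\,dx=(4\pi(a+b))^{-d/2},\qquad\|g_a\|_p^{2/d}=(4\pi|a|)^{-1/p'}(p\cos\arg a)^{-1/p}.
\end{equation}
A theorem of Lieb \cite[Theorem 4.1]{Li} (see also \cite{Ep}) states that the norm on $L_p(\bR)$ of an operator with a centered complex Gaussian kernel is its supremum over centered Gaussian functions. Part (a) below evaluates this supremum.

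\begin{lemma}\label{heat}
Let $0<\theta<\pi/2$ and $z=e^{\pm i(\pi/2-\theta)}$.

(a) For $t>0$, the norm of $e^{tz\Delta}$ on $L_p(\bR^d)$ is $c_p(\theta)^d$.

(b) $\log c_p(\theta_p-\delta)\le N(p)\delta^{3/2}$ for $0<\delta\le\theta_p/2$.

(c) If $\theta<\theta_p$, then $c_p(\theta)>1$, and there are $a,b$ with positive real parts and $\alpha\in(\theta,\pi/2)$ such that $a+b=e^{-i\alpha}$ and, for every $d$,
$$
\|g_a\|_p\|g_b\|_{p'}=c_p(\theta)^{-d}\,(4\pi\cos(\alpha-\theta))^{-d/2}.
$$
\end{lemma}

\begin{proof}
We may take $z=e^{i\vartheta}$, $\vartheta=\pi/2-\theta$. The norm does not depend on $t$, and by Fubini's theorem it is the $d$-th power of the norm for $d=1$. So let $d=1$, $x=\arg a$ and $y=\arg(a+tz)$. If $x=\vartheta$, then $\|g_{a+tz}\|_p<\|g_a\|_p$. Otherwise, as $t$ varies, $y$ takes all values strictly between $x$ and $\vartheta$. Moreover $|a|\sin(\vartheta-x)=|a+tz|\sin(\vartheta-y)$. By \eqref{gauss},
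$$
\frac{\|g_{a+tz}\|_p^2}{\|g_a\|_p^2}=\frac{u(y)}{u(x)},\qquad u(y)=|\sin(\vartheta-y)|^{1/p'}(\cos y)^{-1/p}.
$$
The function $u$ increases on $(\vartheta,\pi/2)$, so the ratio is at most $1$ when $x>\vartheta$. On $(-\pi/2,\vartheta)$,
\begin{equation}\label{logu}
(\log u)'(y)=-\frac{\sin\theta+\sin\theta_p\cos(\vartheta-2y)}{2\sin(\vartheta-y)\cos y}.
\end{equation}
If $\theta\ge\theta_p$, then $u$ decreases there and the supremum of the ratio is $1$. If $\theta<\theta_p$, then $u$ increases exactly on $(x_*,y_*)$, where
$$
x_*=-\frac\pi2+\frac{\psi-\theta}2,\qquad y_*=-\frac{\psi+\theta}2.
$$
The supremum is then attained and equals $u(y_*)/u(x_*)=c_p(\theta)^2>1$. This proves (a).

Let $\theta=\theta_p-\delta$. Then $1-\sin\psi\le N\delta$ and $y_*-x_*=\pi/2-\psi\le N\delta^{1/2}$. On $(x_*,y_*)$ the numerator in \eqref{logu} is $O(\delta)$ and the denominator is bounded below. This gives (b).

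For (c), take $a$ and $t$ which attain the supremum. Choose $b$ so that $g_b$ is a multiple of $|g_{a+tz}|^{p-2}\overline{g_{a+tz}}$. After scaling $a,b,t$ we have $w:=a+b=e^{-i\alpha}$ with $|\alpha|<\pi/2$. Equality in H\"older's inequality and \eqref{gauss} give, for every $d$,
$$
(4\pi|w+tz|)^{-d/2}=c_p(\theta)^d\|g_a\|_p\|g_b\|_{p'}.
$$
By (a), the same relation holds with $\le$ when $t$ is replaced by any $t'>0$. So $|w+t'z|$ has an interior minimum at $t'=t$. Hence the angle $\vartheta+\alpha$ between $w$ and $z$ is obtuse, that is, $\alpha>\theta$, and $|w+tz|=\sin(\vartheta+\alpha)=\cos(\alpha-\theta)$.
\end{proof}

We now combine different scales, at the cost of a logarithm.

\begin{lemma}\label{Rbd}
Let $z$ be as in Lemma \ref{heat}, $0<\eps<1$, $\rho>0$ and $t_k=\rho2^k$. For finitely many $f_k\in L_2\cap L_p$,
$$
\Big\|\Big(\sum_k|e^{t_k(z+\eps)\Delta}f_k|^2\Big)^{1/2}\Big\|_p\le N(p)\log\Big(\frac{2d}{\eps\sin\theta}\Big)c_p(\theta)^d\,\Big\|\Big(\sum_k|f_k|^2\Big)^{1/2}\Big\|_p.
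$$
\end{lemma}

\begin{proof}
We start with a weighted energy estimate of Aronson's type. Let $u=e^{tz\Delta}f$ and $\omega=\exp(-|x-x_0|^2/4s(t))$, where $s'=-1/(2\sin\theta)$. Integration by parts and Young's inequality give
$$
\frac d{dt}\int|u|^2\omega\,dx\le\int|u|^2\Big(\frac{|\nabla\omega|^2}{2\omega\sin\theta}+\partial_t\omega\Big)dx=0.
$$
Therefore, with $\sigma=t/(2\sin\theta)$,
\begin{equation}\label{energy}
P_s|e^{tz\Delta}f|^2\le(1+\sigma/s)^{d/2}P_{s+\sigma}|f|^2,\qquad s>0.
\end{equation}

Split the indices into residue classes and relabel. At the cost of the logarithm in the statement, we may assume $t_{k+1}\ge d\,t_k/(\eps\sin\theta)$. Put
$$
\tau_k=\frac{\eps t_k}2,\qquad\sigma_k=\frac{t_k}{2\sin\theta},\qquad w_k=|e^{t_kz\Delta}f_k|^2,\qquad v_k=P_{\sigma_k}|f_k|^2,\qquad r=\frac p2.
$$
Since $\tau_{k+1}\ge d\sigma_k$, \eqref{energy} gives $P_{\tau_{k+1}}w_k\le2P_{\tau_{k+1}}v_k$.

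We use Rota's dilation (see \cite{St}). Let $X$ be Brownian motion with generator $\Delta$ and with Lebesgue measure as its initial law. Let $\bE_k$ be conditional expectation on the $\sigma$-finite field $\cF_k=\sigma(X_s:s\ge\tau_k)$, which decreases in $k$. By reversibility, $\bE_k[w(X_0)]=(P_{\tau_k}w)(X_{\tau_k})$. Put $Y_k=\bE_k[w_k(X_0)]$ and $Y=\sum_kY_k$. Then
$$
\bE[Y_k|X_0]=(P_{2\tau_k}w_k)(X_0)\ge|e^{t_k(z+\eps)\Delta}f_k|^2(X_0),
$$
so it suffices to estimate $\|Y\|_r$.

We have $Y^r\le N\sum_k\big(Y_k^r+Y_k(\sum_{l>k}Y_l)^{r-1}\big)$, and $\sum_{l>k}Y_l$ is $\cF_{k+1}$-measurable. Integrating and using H\"older's inequality, we obtain the Burkholder--Rosenthal bound (cf.\ \cite{Bu})
$$
\|Y\|_r\le N\Big(\sum_k\|Y_k\|_r^r\Big)^{1/r}+N\Big\|\sum_k\bE_{k+1}Y_k\Big\|_r.
$$
By Lemma \ref{heat}(a), the first term is at most
$$
Nc_p(\theta)^{2d}\Big(\sum_k\|f_k\|_p^p\Big)^{1/r}\le Nc_p(\theta)^{2d}\Big\|\sum_k|f_k|^2\Big\|_r.
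$$
For the second, $\bE_{k+1}Y_k\le2\bE_{k+1}[v_k(X_0)]$. Both Doob's maximal inequality and Stein's maximal inequality for $P_t$ \cite{St} hold in $L_{r'}$ with constants depending only on $r$. By duality,
$$
\Big\|\sum_k\bE_{k+1}[v_k(X_0)]\Big\|_r\le N\Big\|\sum_kv_k\Big\|_r\le N\Big\|\sum_k|f_k|^2\Big\|_r.\qedhere
$$
\end{proof}

\section{Radial multipliers in high dimensions}\label{s4}

The theorem of Carbonaro and Dragi\v cevi\'c \cite{CD}, applied to the heat semigroup, gives
\begin{equation}\label{CD}
\|m\|_{p,d}\le N(p,\theta)\|m\|_{H^\infty(\Sigma_\theta)},\qquad\theta>\theta_p.
\end{equation}
The two propositions of this section describe what happens in smaller sectors.

\begin{prop}\label{upper}
Let $0<\theta'<\pi/2$ and $0<\delta\le\theta'/2$. Then
$$
\|m\|_{p,d}\le N(p,\theta')\,\delta^{-1}\log(2d/\delta)\,c_p(\theta'-\delta)^d\,\|m\|_{H^\infty(\Sigma_{\theta'})}.
$$
\end{prop}

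\begin{proof}
The representation of $m$ used here is of the kind introduced in \cite{CDMY}. Assume $|m|\le1$. Put $\theta=\theta'-\delta$, $z_\pm=e^{\pm i(\pi/2-\theta)}$, $\eps=\delta/100$ and $\zeta_\pm=z_\pm+3\eps$. For $\lambda>0$,
$$
m(\lambda)=\frac1{2\pi i}\int_{\partial\Sigma_{\theta+\delta/2}}\frac{(\lambda/w)^{1/2}\,m(w)}{w-\lambda}\,dw.
$$
On the ray $\arg w=\pm(\theta+\delta/2)$ we have $\Re(\zeta_\pm w)\le-\delta|w|/8$, and so $(w-\lambda)^{-1}=-\zeta_\pm\int_0^\infty e^{t\zeta_\pm(w-\lambda)}dt$. By Fubini's theorem,
$$
m(\lambda)=\sum_\pm\int_0^\infty b_\pm(t)(t\lambda)^{1/2}e^{-t\zeta_\pm\lambda}\frac{dt}t,\qquad|b_\pm|\le N\delta^{-1/2}.
$$
Let $\varphi(x)=x^{1/4}e^{-\eps x}$ and $t_k=\rho2^k$. For Schwartz functions $f,g$ we get
$$
\int m(A)f\cdot g\,dx=\sum_\pm\int_1^2\sum_kb_\pm(t_k)\int e^{t_k(z_\pm+\eps)\Delta}\varphi(t_kA)f\cdot\varphi(t_kA)g\,dx\,\frac{d\rho}\rho.
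$$
The sums $\sum_k\pm\varphi(t_k\lambda)$ are bounded by $N\eps^{-1/4}$ on a fixed sector of angle greater than $\theta_p$. By \eqref{CD} and Khintchine's inequality,
$$
\Big\|\Big(\sum_k|\varphi(t_kA)f|^2\Big)^{1/2}\Big\|_q\le N\eps^{-1/4}\|f\|_q,\qquad q=p,\,p'.
$$
The claim follows from the Cauchy--Schwarz and H\"older inequalities and Lemma \ref{Rbd}.
\end{proof}

\begin{prop}\label{lower}
Let $0<\theta<\theta_p$ and $1\le c<c_p(\theta)$. Suppose that $\|m\|_{p,d}\le Mc^d$ for all $d\ge d_0$. Then $m$ agrees a.e.\ with a function in $H^\infty(\Sigma_\theta)$ of norm at most $N(p,\theta,c,d_0)M$.

If $\|m\|_{p,d}\le M$ for all $d$, then $m$ extends to $\Sigma_{\theta_p}$ and $|m|\le M$ there.
\end{prop}

\begin{proof}
Take $a,b,\alpha$ from Lemma \ref{heat}(c), and put $n=d/2$, $w=a+b$. For $s>0$,
$$
\int m(A)g_{sa}\cdot g_{sb}\,dx=\frac{(4\pi)^{-n}}{\Gamma(n)}\int_0^\infty m(\lambda)e^{-sw\lambda}\lambda^{n-1}d\lambda.
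$$
The same holds for $\bar a,\bar b$. Let $\mu(x)=m(e^x)$ and $q=c/c_p(\theta)<1$. Taking $s=e^{-y}$, we find that for $w=e^{\pm i\alpha}$, $d\ge d_0$ and all $y\in\bR$,
\begin{equation}\label{test}
\Big|\frac1{\Gamma(n)}\int_\bR\mu(y+x)e^{nx-we^x}dx\Big|\le Mq^d\cos^{-n}(\alpha-\theta).
\end{equation}
The left side is $|\kappa(D)\mu(y)|$, where $\kappa(D)$ is the convolution operator on $\bR$ with the nonvanishing symbol
$$
\kappa(\tau)=w^{-n-i\tau}\,\Gamma(n+i\tau)/\Gamma(n).
$$

Choose $\chi\in C_0^\infty((-1,1))$ with $\sum_{j\in\mathbb Z}\chi(\tau-j)=1$, and put $\mu_j=\chi(D-j)\mu$. Let $u=\tan(\alpha-\theta)>0$. To estimate $\mu_j$ for $j\ge0$, we choose
$$
w=e^{i\alpha},\qquad d=\max(d_0,\lfloor2j/u\rfloor).
$$
For $|\tau-j|\le1$ we then have $\tau=un+O(1)$. By Stirling's formula,
$$
|\kappa(\tau)|\ge N^{-1}e^{\alpha\tau}(1+u^2)^{n/2}e^{-\tau\arctan u}=N^{-1}e^{\theta\tau}\cos^{-n}(\alpha-\theta),
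$$
and $|\kappa'(\tau)/\kappa(\tau)|\le N\log(2+j)$. The $L_1$-norm of the inverse Fourier transform of $\chi(\cdot-j)/\kappa$ is bounded by a multiple of the $W^1_2$-norm of this function. So \eqref{test} yields
$$
\|\mu_j\|_\infty\le NM\log(2+|j|)\,q^{2|j|/u}e^{-\theta|j|}.
$$
The same holds for $j<0$, with $w=e^{-i\alpha}$.

Each $\mu_j$ is entire of exponential type $|j|+1$, so $|\mu_j(x+iy)|\le e^{(|j|+1)|y|}\|\mu_j\|_\infty$. Hence $\sum_j\mu_j$ converges uniformly on the strip $|y|\le\theta$, and its sum is bounded by $NM$. On $\bR$ the series converges to $\mu$ in the sense of distributions. This proves the first assertion.

For the second, apply the first to the powers $m^k$ with $c=1$. We get $|m|\le N^{1/k}M$ on $\Sigma_\theta$. Let $k\to\infty$ and then $\theta\uparrow\theta_p$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

{\bf Step 1. Upper bounds.} Suppose (S$_\theta$) holds. For $r\le2T$ we have, on $\Sigma_\theta$,
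$$
|\Psi_i(\sqrt r\sqrt\phi\,)|\le2e^{2B}(r|\phi|)^{1/2}(1+r|\phi|)e^{-r|\phi|/B}.
$$
So all test sums are bounded in $H^\infty(\Sigma_\theta)$ by $N(B)$. Lemma \ref{suf} and \eqref{CD} give (ii). Lemma \ref{suf} and Proposition \ref{upper} give
\begin{equation}\label{Kup}
K_d\le N\delta^{-1}\log(2d/\delta)\,c_p(\theta-\delta)^d,\qquad0<\delta\le\theta/2.
\end{equation}
Since $c_p$ is continuous, $\limsup K_d^{1/d}\le c_p(\theta_\phi)$. If $\theta=\theta_p$, take $\delta=\theta_pd^{-2/3}/2$ in \eqref{Kup} and use Lemma \ref{heat}(b). This proves the second assertion of (iii).

\smallskip
{\bf Step 2. Continuation of $\phi$.} Suppose that, for every finite $S\le T$ and every $h\in C_0^\infty((0,S/2))$, the function $m_h$ of Lemma \ref{nec} extends holomorphically to $\Sigma_\theta$ with $|m_h|\le C\|h\|_2$. Here $C$ is independent of $S$ and $h$. We claim that (S$_\theta$) holds.

Fix such a test function $k\ge0$, $k\ne0$. Then $m_k>0$ wherever $\phi>0$, so $m_k\not\equiv0$. Integration by parts gives $m_{k'}=\phi\,m_k$ on $(0,\infty)$. Thus $m_{k'}/m_k$ is a meromorphic extension of $\phi$ to $\Sigma_\theta$. The identity $m_h^2=\phi\,\tilde h(\phi)^2$ persists away from its poles. Taking the supremum over $h$, we get there
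$$
|\phi|\int_0^{S/2}e^{-2r\Re\phi}\,dr\le C^2.
$$
If $\Re\phi\le1/S$, this gives $|\phi|\le2eC^2/S$. Otherwise it gives $|\phi|\le4C^2\Re\phi$. In both cases
$$
\Re\phi\ge|\phi|/B-B/S,\qquad B=\max(1,11C^2).
$$
In particular $\Re\phi$ is bounded below, so there are no poles. The meromorphic function $m_k/\tilde k(\phi)$ extends $\sqrt\phi$, and it is holomorphic because its square is $\phi$. Taking $S=T$, or $S\to\infty$ if $T=\infty$, proves the claim.

\smallskip
{\bf Step 3. Lower bounds.} If $\sup_dK_d<\infty$, then Lemma \ref{nec}, the second part of Proposition \ref{lower} and Step 2 give (S$_{\theta_p}$). This completes (iii).

Let $L=\limsup K_d^{1/d}$. By Lemma \ref{nec}, $2K_d\|k\|_2\ge\|m_k\|_\infty>0$, so $L\ge1$. Suppose $L<c_p(\theta_\phi)$. Then $\theta_\phi<\theta_p$, and we can choose $\theta\in(\theta_\phi,\theta_p)$ and $c$ with $L<c<c_p(\theta)$. We have $K_d\le c^d$ for large $d$. Lemma \ref{nec}, Proposition \ref{lower} and Step 2 give (S$_\theta$), which contradicts $\theta>\theta_\phi$. This proves (i).

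\smallskip
{\bf Step 4. A one-dimensional limit.} For (iv) we use the parabola
$$
\Lambda(\xi)=(1/p-i\xi)(1/p'+i\xi),\qquad\xi\in\bR.
$$
It lies in $\Sigma_{\theta_p}$, except that it touches the boundary at $\xi=\pm\xi_0$, where $\xi_0=(pp')^{-1/2}$ and $\arg\Lambda(\xi_0)=-\theta_p$. We claim that if $m$ is a finite linear combination of powers $\lambda^{i\tau}$, $\tau\in\bR$, then $m\circ\Lambda$ is a Fourier multiplier of $L_p(\bR)$ with norm at most $\sup_d\|m\|_{p,d}$.

Let $\hat u\in C_0^\infty(\bR)$ and $f(x)=|x|^{-d/p}u(d\log|x|)$. Then $\|f\|_p^p=d^{-1}|S^{d-1}|\,\|u\|_p^p$. The function $f$ is a superposition of the powers $|x|^{-\nu}$, $\nu=d(1/p-i\xi)$, with weight $\hat u(\xi)/2\pi$. The classical formula for the Fourier transform of $|x|^{-\nu}$, $0<\Re\nu<d$, gives
$$
A^{i\tau}|x|^{-\nu}=4^{i\tau}\frac{\Gamma(\frac\nu2+i\tau)\,\Gamma(\frac{d-\nu}2)}{\Gamma(\frac\nu2)\,\Gamma(\frac{d-\nu}2-i\tau)}\,|x|^{-\nu-2i\tau}.
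$$
By Stirling's formula, the coefficient times $d^{-2i\tau}$ tends to $\Lambda(\xi)^{i\tau}$ as $d\to\infty$, locally uniformly in $\xi$. Also $|x|^{-2i\tau}=e^{-2i\tau s/d}\to1$ for fixed $s=d\log|x|$. Hence
$$
m(d^{-2}A)f(x)=|x|^{-d/p}u_d(d\log|x|),
$$
where $u_d\to(m\circ\Lambda)(D)u$ pointwise. Fatou's lemma proves the claim.

\smallskip
{\bf Step 5. Proof of (iv).} Put
$$
\omega(\lambda)=(\lambda/\Lambda(\xi_0))^i,\qquad m=\exp\Big(-\frac{1+\omega}{1-\omega}\Big).
$$
On $\Sigma_{\theta_p}$ we have $|\omega|<1$ and $|m|\le1$. Suppose $\sup_d\|m\|_{p,d}<\infty$. Since $\omega(e^t\lambda)=e^{it}\omega(\lambda)$, the Fej\'er means of the power series of $m$ in $\omega$ are averages of dilates of $m$. They are polynomials in $\lambda^i$, and they converge boundedly to $m$ on the sector. By Step 4, $m\circ\Lambda$ is a multiplier of $L_p(\bR)$.

At $\xi_0$ we have $\omega\circ\Lambda=1$. The derivative of $\omega\circ\Lambda$ there is nonzero, and it is purely imaginary because $\arg\Lambda$ is stationary. So near $\xi_0$,
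$$
m(\Lambda(\xi))=a(\xi)e^{i\kappa/(\xi-\xi_0)},
$$
with $a$ smooth and nonvanishing and $\kappa\in\bR\setminus\{0\}$. Localizing and rescaling, we see that the functions $\eta(\xi)e^{i\kappa/(\delta\xi)}$ are multipliers of $L_{p'}(\bR)$ uniformly for small $\delta>0$. Hence their inverse Fourier transforms are bounded in $L_{p'}$. But these transforms have constant $L_2$-norm, and they are $O(\delta^{1/2})$ in $L_\infty$ by van der Corput's lemma. This is a contradiction.

Therefore one of the functions $m(\lambda)+\overline{m(\bar\lambda)}$ and $i\big(m(\lambda)-\overline{m(\bar\lambda)}\big)$, call it $m_0$, satisfies $\sup_d\|m_0\|_{p,d}=\infty$. It is bounded and holomorphic on $\Sigma_{\theta_p}$, and real on $(0,\infty)$. With $k$ as in Step 2, let $F(w)=\sqrt w\,\tilde k(w)$. Choose $w_0>0$ with $F'(w_0)\ne0$, and use the local inverse of $F$ to define
$$
\phi=F^{-1}\big(F(w_0)+\eps m_0\big)
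$$
for a small $\eps>0$. Then $\phi$ is positive on $(0,\infty)$ and maps $\Sigma_{\theta_p}$ into a small disc around $w_0$. So (S$_{\theta_p}$) holds. Since $m_k=F(w_0)+\eps m_0$, Lemma \ref{nec} shows that $\sup_dK_d=\infty$. \qed

\section{Proof of Theorem \ref{fixed}}\label{s6}

In this section $d\ge2$ is fixed, constants may depend on $d$, and $p>2d/(d-1)$, that is, $\beta>1/p$. Let $\cA$ be the space of functions on $\bR$ with finite norm $\|u\|_\cA=\|(1+|t|)^\beta\hat u\|_{p'}$. By H\"older's inequality,
\begin{equation}\label{emb}
\|(1+|t|)^\gamma\hat u\|_1\le N\|u\|_\cA,\qquad0\le\gamma<\beta-1/p.
\end{equation}
Fix such a $\gamma\in(0,1)$. Then $\cA\subset C^\gamma$, and by Young's inequality $\cA$ is an algebra. Dilations by bounded factors act boundedly on it.

\begin{lemma}\label{comp}
Let $u$ be real, $\|u\|_\cA\le B$, $\zeta\in C_0^\infty(\bR)$ and $F\in C_b^\infty(\bR)$. Then $\|\zeta F(u)\|_\cA\le N\|F\|_{C^n}$, where $n=n(d,p)$ and $N=N(d,p,B,\zeta)$.
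\end{lemma}

\begin{proof}
For $\tau\in\bR$ write $u=u_1+u_2$, where $\hat u_1=\hat u\,1_{\{|t|\le(1+|\tau|)^{1/\gamma}\}}$. By \eqref{emb}, $|\tau|\,\|\hat u_2\|_1\le N$. Young's inequality gives $\|u_2^k\|_\cA\le k^{\beta+1}B\|\hat u_2\|_1^{k-1}$. Summing the exponential series, we get $\|e^{i\tau u_2}-1\|_\cA\le N|\tau|$.

The function $u_1$ is real, so each derivative of $\zeta e^{i\tau u_1}$ is bounded by a polynomial in $|\tau|$. Hence $\|\zeta e^{i\tau u}\|_\cA$ grows at most polynomially. Since $|u|\le N$, we may assume that $F$ has compact support. Fourier inversion for $F$ finishes the proof.
\end{proof}

The next lemma is contained in \cite{GS}; we include the short proof.

\begin{lemma}\label{ker}
If $m(|\xi|)$ is a multiplier of $L_p(\bR^d)$ with norm at most $1$, then $\|\eta\,m(s\,\cdot)\|_\cA\le N$ for all $s>0$.
\end{lemma}

\begin{proof}
Let $u=\eta\,m(s\,\cdot)$, and let $k(|x|)$ be the inverse Fourier transform of $u(|\xi|)$. By duality its $L_{p'}(\bR^d)$-norm is at most $N$. Take $\eta_1\in C_0^\infty((0,\infty))$ equal to $1$ on the support of $\eta$, and let $\sigma$ be surface measure on the sphere. Then
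$$
u(\rho)=\int_0^\infty k(r)\,\eta_1(\rho)\hat\sigma(r\rho)\,r^{d-1}dr.
$$
By the asymptotics of $\hat\sigma$, the Fourier transform in $\rho$ of $\eta_1(\rho)\hat\sigma(r\rho)$ is bounded by $N(1+r)^{-(d-1)/2}(1+||t|-r|)^{-\beta-2}$. Therefore
$$
(1+|t|)^\beta|\hat u(t)|\le N\int_0^\infty|k(r)|\,r^{(d-1)/p'}(1+||t|-r|)^{-2}dr,
$$
and Young's inequality applies.
\end{proof}

{\bf Proof of (i).} Call $a$ admissible if $a\in4^{\mathbb Z}$ and $a\le T/4$. Put $v_a(\rho)=\sqrt{a\phi(\rho^2)}$ and
$$
F_1(v)=\frac{1-e^{-v^2}}v,\qquad F_2(v)=e^{-v^2}F_1(v).
$$
Apply Lemma \ref{nec} with $S=4a$, first to $h=a^{-1/2}1_{(0,a)}$ and then to $h=a^{-1/2}1_{(a,2a)}$. By Lemma \ref{ker},
\begin{equation}\label{Fi}
\|\eta\,F_i(v_a(s\,\cdot))\|_\cA\le N,\qquad i=1,2,
\end{equation}
uniformly in $s$ and $a$. So, outside one null set, the functions $F_i(v_a)$ coincide with continuous functions which are uniformly H\"older in $\log\rho$. Below we only consider points outside this set.

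The map $(F_1,F_2)$ is injective on $(0,\infty)$, and it tends to $(0,0)$ at $0$ and at $\infty$. So the image of $[1/8,1/4]$ is at positive distance from the image of $[0,1/16]\cup[1/2,\infty)$. Hence there is $c\in(0,\log2)$ such that
\begin{equation}\label{stay}
v_a(s)\in[1/8,1/4],\quad|\log(s'/s)|\le c\quad\Longrightarrow\quad v_a(s')\in[1/16,1/2].
\end{equation}

We claim that for every $s$ there is an admissible $a$ such that
\begin{equation}\label{loc}
v_a(s')\le\tfrac12\quad\text{and}\quad\tfrac1{16}\le\sqrt a\,\Phi(s')\le1\qquad\text{whenever }|\log(s'/s)|\le c.
\end{equation}
Note that $\sqrt a\,\Phi=\sqrt{a/T}+v_a$. So \eqref{loc} follows from \eqref{stay} if $v_a(s)\in[1/8,1/4]$ for some admissible $a$. When $T=\infty$ this is the case whenever $\phi(s^2)>0$. Then \eqref{stay} propagates positivity from one point to all points, and the claim follows.

When $T<\infty$, let $a_*>T/16$ be the largest admissible number. It remains to consider the case $v_{a_*}(s)<1/8$. Suppose $v_{a_*}(s')>1/2$ for some $s'$ as in \eqref{loc}. Choose an admissible $a$ with $v_a(s')\in[1/8,1/4]$. Then $v_a(s)<1/16$, which contradicts \eqref{stay} with $s$ and $s'$ interchanged. So \eqref{loc} holds with $a=a_*$.

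The function $F_1$ is smooth, and $F_1'>0$ on $[-1/2,1/2]$. Choose $F\in C_0^\infty(\bR)$ with $F(F_1(v))=v$ on $[0,1/2]$. For $|\log\rho|\le c$, \eqref{loc} gives
$$
\sqrt a\,\Phi(s\rho)=\sqrt{a/T}+F\big(\eta(\rho)F_1(v_a(s\rho))\big).
$$
Hence $\Phi$ has a continuous positive version, and $\Phi(s\rho)/\Phi(s)\in[1/16,16]$ for these $\rho$. By \eqref{Fi} and Lemma \ref{comp}, $\zeta\,\Phi(s\,\cdot)/\Phi(s)$ is bounded in $\cA$ for each fixed $\zeta\in C_0^\infty((e^{-c},e^c))$. A finite partition of unity on the support of $\eta$ gives (H$_p$). \qed

\smallskip
{\bf Proof of (ii) and (iii).} By (H$_p$) and \eqref{emb}, $\Phi_s\le B$ for some $B$ and all $s$. Since $\Phi_s(\rho)\Phi_{s\rho}(1/\rho)=1$ on $[1/2,2]$, also $\Phi_s\ge1/B$ there.

Take a test sum, and let $m(\rho)$ be its value at $\lambda=\rho^2$. For $\rho\in[1/2,2]$ we have $m(s\rho)=F_s(\Phi_s(\rho))$, where
$$
F_s(u)=\sum_k\pm\Psi_i(x_ku-y_k),\qquad x_k=\sqrt{r_k}\,\Phi(s),\quad y_k=\sqrt{r_k/T}\le\min(x_k,\sqrt2).
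$$
The Schwartz function $\Psi_i$ vanishes at $0$. So on $[1/(2B),2B]$ the $k$-th term and each of its derivatives are $O(\min(x_k,1/x_k))$. Thus $F_s$ is bounded in every $C^n$ on this interval. Fix a nonzero $\zeta\in C_0^\infty((1/2,2))$. Lemma \ref{comp} gives
\begin{equation}\label{mA}
\sup_{s>0}\|\zeta\,m(s\,\cdot)\|_\cA\le N,
\end{equation}
uniformly over all test sums.

In the range (iii), the theorem of Heo, Nazarov and Seeger \cite{HNS}, with the one-dimensional form of its condition from \cite{GS}, states that the left side of \eqref{mA} is comparable to the $L_p(\bR^d)$ multiplier norm of $m(|\xi|)$. So (iii) follows from Lemma \ref{suf} and (i).

For (ii), put $u=\zeta\,m(s\,\cdot)$ and write
$$
u(\sqrt A)=\frac1{2\pi}\int_\bR\hat u(t)e^{it\sqrt A}\eta(\sqrt A)\,dt.
$$
Consider the part of the integral where $R\le1+|t|<2R$. By \eqref{LS} and H\"older's inequality, its norm on $L_p$ is at most $N_\eps R^\eps$. By \eqref{emb}, its norm on $L_2$ is at most $NR^{-\gamma}$. Interpolating and summing over dyadic $R$, we find that the operators $u(\sqrt A)$ are uniformly bounded on $L_{p_1}$ for each $2<p_1<p$. Their symbols are uniformly bounded in $C^\gamma$.

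By the theorem of Carbery \cite{Ca} and Seeger \cite{Se}, uniform $L_{p_1}$ multiplier bounds and uniform H\"older bounds for the pieces $\zeta\,m(s\,\cdot)$ imply an $L_q$ multiplier bound for $m$ whenever $2\le q<p_1$. Lemma \ref{suf} gives (ii). \qed

\smallskip
{\bf Proof of Corollary \ref{cor}.} Since $\theta_p\uparrow\pi/2$ as $p\to\infty$, part (i) follows from Theorem \ref{main}(ii), (iii) and the remark after that theorem.

For (ii), note that $\beta<(d-1)/2$, and that $\beta-1/p\to(d-1)/2$ as $p\to\infty$. By \eqref{emb}, the validity of (H$_p$) for all large $p$ implies the stated condition. The converse follows from $\widehat{\Phi_s}=(2\pi)^{-1}\widehat{\Phi_s}*\hat\eta_1$ and Young's inequality, with $\eta_1$ as in the proof of Lemma \ref{ker}. Now apply Theorem \ref{fixed}, using \eqref{LS} for $p\ge2(d+1)/(d-1)$. \qed

\section{An application}\label{s7}

Let $w^1,w^2,\dots$ be independent Wiener processes relative to a given filtration. Let $g=(g^k)$ be a predictable element of $(L_2\cap L_p)(\Omega\times(0,T)\times\bR^d;\ell_2)$. The mild solution of
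$$
du=-\phi(A)u\,dt+g^k\,dw^k_t,\qquad u(0)=0,
$$
is $u(t)=\sum_k\int_0^te^{-(t-s)\phi(A)}g^k(s)\,dw^k_s$. Let $C_d$ be the least constant in
$$
\bE\int_0^T\|\phi(A)^{1/2}u(t)\|_p^p\,dt\le C_d^p\,\bE\int_0^T\||g(t)|_{\ell_2}\|_p^p\,dt.
$$

\begin{corollary}
With $H=\ell_2$, we have $N(p)^{-1}K_d\le C_d\le N(p)K_d$. Hence Theorems \ref{main} and \ref{fixed} and Corollary \ref{cor} hold with $C_d$ in place of $K_d$.
\end{corollary}

\begin{proof}
Fix $(t,x)$ outside a null set. By the inequalities of Burkholder--Davis--Gundy and Doob, $\bE|\phi(A)^{1/2}u(t,x)|^p$ is comparable to $\bE\,\cG g(t,x)^p$, with constants depending only on $p$. Integrate in $(t,x)$. Applying \eqref{LP} for each $\omega$ gives the upper bound, and nonrandom $g$ give the lower bound.
\end{proof}

\end{document}
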